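\documentclass[leqno]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\newtheorem{myclaim}{Claim}
\newcommand{\Ot}{\widetilde O}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}

\begin{document}

\title{Faster Algorithms for the Undirected \\ Minimum Mean Cycle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{mean} of a simple cycle in an undirected graph with real edge costs is
its cost divided by its number of edges.

In digraphs, a cycle of minimum mean is found by Karp's $O(nm)$-time algorithm,
where $n$ and $m$ are the numbers of nodes and edges. The undirected problem
involves non-bipartite matchings. The known algorithms, due to Barahona and to
Babenko and Karzanov, solve $O(n)$ weighted matching problems. This takes
$O(n^2(m+n\log n))$ time.

We give a deterministic algorithm that runs in $\Ot(\min\{m^2,n^3\})$ time for
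arbitrary real costs. Up to logarithmic factors, it saves a factor of at least
$\sqrt n$ at every density, and it meets Karp's bound for both sparse and dense
graphs.
\end{abstract}

\section{Introduction}

In \cite{Karp} Karp showed that a cycle of minimum mean cost in a digraph with $n$
nodes and $m$ arcs can be found in $O(nm)$ time. Parametric shortest path
algorithms achieve nearly the same bound \cite{KO,YTO}.

The undirected problem does not reduce to the directed one in the usual way, since
two opposite arcs would form a cycle that traverses one edge twice. The same
obstacle prevents the use of directed shortest path algorithms, including the
recent almost-linear one \cite{HLLZ}. Barahona~\cite{Bar} solved the undirected
problem by a series of minimum weight $\emptyset$-join computations, and $O(n)$ of
them suffice. Babenko and Karzanov~\cite{BK} extended this approach to bidirected
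graphs and obtained the bound $O(n^2\min\{n^2,m\log n\})$. With Gabow's matching
algorithm~\cite{Gab} it becomes $O(n^2(m+n\log n))$. To our knowledge this is the
best bound stated so far for real costs. It exceeds Karp's bound by a factor of at
least~$n$. (For small integer costs it is faster to combine bisection with a
scaling algorithm \cite{GT,DPS}, but then the time depends on the bit length of
the costs.)

The extra factor arises as follows. The algorithms keep an estimate $\lambda$ of
the optimum, subtract it from all costs, and look for negative cycles. Each change
of $\lambda$ affects every edge. The edges of Edmonds' blossoms cease to be tight,
so the matching computation starts anew. This happens even when $\lambda$
decreases and the old dual solution remains feasible.

We prove the following. Arithmetic operations and comparisons on reals take unit
time, $\Ot$ hides a polylogarithmic factor, and input graphs have no isolated
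nodes.

\begin{theorem}
\label{th:main}
A minimum mean cycle in a simple undirected graph with real edge costs can be found
deterministically in $\Ot(\min\{m^2,n^3\})$ time.
\end{theorem}

Thus the exponent of $n$ drops from $3$ to $2$ for sparse graphs and from $4$ to
$3$ for dense ones. We do not reach $\Ot(nm)$ at intermediate densities.

The main tool is a \emph{repair} procedure. Given a perfect matching and any
optimal laminar dual solution, it produces a dual solution with true blossoms in
near-linear time. Sets that are no longer blossoms are also the main difficulty in
the scaling algorithms \cite{GT,DPS}. Our task is easier than theirs because the
matching is already optimal.

The procedure is used in two algorithms. The first one lowers $\lambda$ while
inserting nodes, and tests guesses for the optimum ahead of time. Its analysis uses
a counting argument of Goemans, see~\cite{Rad}. The second one raises $\lambda$
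and maintains distances from a root, as Karp and Orlin~\cite{KO} do in digraphs.
When the distances become wrong, they are recomputed in a subgraph with $O(n)$
edges. Rebuilding a search structure in such a subgraph is the sparse recovery
technique that Babenko~\cite{Bab} used for even factors.

Both algorithms in fact find a minimum ratio alternating cycle. Hence both apply
to node-simple cycles in bidirected graphs, and the first one also applies to
edge-simple cycles. These are the two variants studied in~\cite{BK}.

\section{Preliminaries}
\label{sec:prelim}

The node and edge sets of a graph $G$ are written $VG$ and $EG$. Auxiliary graphs
may have parallel edges. For $A\subseteq VG$, let $\delta(A)$ be the set of edges
with exactly one end in $A$. For a function $f$ and a set $X$, put
$f(X):=\sum_{x\in X}f(x)$.

Let $M$ be a perfect matching of $G$. A simple cycle is \emph{alternating} if its
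edges are alternately in and outside $M$. We consider the following problem.

\begin{itemize}
\item[(A)] We are given $G$, $M$, costs $c\colon EG\to\mathbb R$ and lengths
$\ell\colon EG\to\{0,1\}$. Both $c$ and $\ell$ vanish on $M$, and every
alternating cycle has positive length. Find an alternating cycle $C$ that
minimizes $\rho(C):=c(C)/\ell(C)$, or report that there is no alternating cycle.
\end{itemize}

Let $\lambda^*$ be the optimum and put $w_\lambda:=c-\lambda\ell$. A weighting that
vanishes on $M$ is \emph{conservative} if no alternating cycle has negative weight.
Equivalently, $M$ is a perfect matching of minimum weight. The weighting
$w_\lambda$ is conservative if and only if $\lambda\le\lambda^*$. Put
$\Lambda:=1+\sum_e|c(e)|$. Every alternating cycle satisfies $1\le\ell(C)\le n$ and
$|\rho(C)|<\Lambda$.

\medskip
The undirected problem reduces to an instance of (A) with $O(n)$ nodes and $O(m)$
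edges. We may assume that the input graph has a cycle. As in~\cite{BK}, sort the
edges by cost and let $F$ be the longest initial segment that is a forest. The next
edge closes a cycle $C_0$, and no edge outside $F$ is cheaper than the mean
of~$C_0$. The instance is built as follows.
\begin{itemize}
\item Each node $v$ gives an edge $v_1v_2$ of $M$.
\item Each edge $uv\notin F$ gives the four edges $u_iv_j$, of cost $c(uv)$ and
length~$1$.
\item Each edge $e=uv\in F$ gives an edge $e_ue_v$ of $M$. The node $e_u$ is joined
to $u_1,u_2$ by edges of cost $c(e)$ and length $1$. The node $e_v$ is joined to
$v_1,v_2$ by edges of zero cost and length.
\end{itemize}
Every simple cycle lifts to an alternating cycle whose ratio equals its mean.
Conversely, an alternating cycle projects either to a simple cycle or to one edge
outside $F$ traversed twice. If an optimal solution of (A) is of the second kind,
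then $C_0$ has minimum mean.

For node-simple cycles in a bidirected graph, replace each node $v$ by an edge
$v^+v^-$ of $M$. Attach the edge ends that enter $v$ to $v^+$ and those that leave
$v$ to $v^-$, give the original edges length $1$, and discard loops. For
edge-simple cycles, some optimal cycle passes each node at most twice~\cite{BK}. So
we take two copies of $v^+v^-$ and subdivide every original edge by an edge of $M$,
as was done for $F$. The last instance has size $O(m)$.

From now on $n$ and $m$ refer to the instance of (A).

\section{Edmonds' Search}
\label{sec:search}

\subsection{Certificates}

Let $w$ be an arbitrary weighting of a graph $\Gamma$. A \emph{dual} consists of a
function $y\colon V\Gamma\to\mathbb R$, a laminar family $\calL$ of node sets of odd
size at least $3$, and a function $z\colon\calL\to\mathbb R_{\ge0}$, such that
\[
    \mu(e):=y(u)+y(v)+\sum_{A\in\calL:\ e\in\delta(A)}z(A)\ \le\ w(e)
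    \qquad\text{for each edge } e=uv .
\]
An edge is \emph{tight} if equality holds. We write
$Y(v):=y(v)+\sum_{A\ni v}z(A)$.

\begin{definition}
A dual is a \emph{certificate} for a perfect matching $M$ if all edges of $M$ are
tight and $|M\cap\delta(A)|=1$ for each $A\in\calL$.
\end{definition}

A certificate proves that $M$ has minimum weight. Since $\ell$ is nonnegative and
vanishes on $M$,
\begin{equation}
\label{eq:mono}
    \text{a certificate under $w_\lambda$ is a certificate under $w_{\lambda'}$
    for all $\lambda'\le\lambda$.}
\end{equation}

Edmonds' algorithm needs more than this. The \emph{children} of $A\in\calL$ are its
maximal proper subsets in $\calL$ and its remaining single nodes.

\begin{definition}
A dual is \emph{structured} for a matching $N$ if all edges of $N$ are tight and
each $A\in\calL$ is a \emph{blossom}. The latter means that $N$ has $(|A|-1)/2$
edges inside $A$, and that we are given an odd cycle of tight edges through the
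children of $A$ which contains all edges of $N$ between these children.
\end{definition}

The \emph{base} of a blossom is its only node not matched inside it. Single nodes
are regarded as trivial blossoms.

We recall the \emph{search} of Edmonds' algorithm~\cite{Edm}. It starts from a
structured dual and grows alternating trees of maximal blossoms from the exposed
ones, along tight edges. A blossom at even depth is \emph{outer} and one at odd
depth is \emph{inner}. A dual adjustment raises the variables of the outer blossoms
and lowers those of the inner ones by the same amount. Here the variable is $y$ for
a trivial blossom and $z$ otherwise. A nontrivial inner blossom with $z=0$ is
expanded. A tight edge between two outer blossoms creates a new outer blossom if
they lie in the same tree. If they lie in different trees, it yields an
augmentation, which ends the search.

\begin{myclaim}[Edmonds~\cite{Edm}, Gabow~\cite{Gab}]
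\label{cl:search}
During a search the dual stays structured, and the matching changes only at the
augmentation. A search takes $O(|E\Gamma|+|V\Gamma|\log|V\Gamma|)$ time.
\end{myclaim}

We sometimes stop a search after a prescribed total adjustment. This adds one event
to its queue.

\subsection{Insertions}

Property \eqref{eq:mono} fails for structured certificates. The next lemma makes up
for this. It is proved in Appendix~\ref{sec:repair}.

\begin{lemma}
\label{lm:repair}
Any certificate for a perfect matching of $\Gamma$ can be turned into a structured
one in $O((|E\Gamma|+|V\Gamma|\log|V\Gamma|)\log|V\Gamma|)$ time.
\end{lemma}

Both algorithms rely on the following consequence, which we call \emph{inserting}
an edge of $M$.

\begin{lemma}
\label{lm:insert}
Let $w$ vanish on a perfect matching $M$ of $\Gamma$ and let $uv\in M$. Given a
certificate for $\Gamma-u-v$, one can find in $\Ot(|E\Gamma|)$ time either a
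certificate for $\Gamma$ (a \emph{success}) or a negative alternating cycle of
minimum weight (a \emph{failure}).
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lm:repair}. Add $u$ and $v$ as exposed nodes, with $y$-values small
enough for feasibility. One search gives a perfect matching $N$ with a structured
dual, so $N$ has minimum weight.

If $w(N)=0$, then $M$ is optimal too. By complementary slackness the dual is a
certificate for $M$ once the sets with $z=0$ are dropped.

Let $w(N)<0$. The cycles of $M\bigtriangleup N$ that avoid $uv$ are nonnegative.
Hence some cycle $C$ of $M\bigtriangleup N$ contains $uv$ and has $w(C)\le w(N)$.
Every alternating cycle $D$ satisfies $w(D)=w(M\bigtriangleup D)\ge w(N)$, so $C$
has minimum weight. \qed
\end{proof}

In particular, every conservative weighting has a certificate, and $n/2$ insertions
find it.

\section{A Faster Algorithm for Sparse Graphs}
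\label{sec:sparse}

\subsection{Guesses}

Let $M=\{e_1,\dots,e_k\}$. Let $G_i$ be the subgraph induced by the ends of
$e_1,\dots,e_i$, and put $G_i:=G$ for $i>k$. To insert $e_i$ \emph{at} $\lambda$
means to apply Lemma~\ref{lm:insert} to $G_i$ and $w_\lambda$.

The algorithm keeps a global state $(p,C,\pi)$ such that
\begin{equation}
\label{eq:state}
\parbox{0.85\textwidth}{$0\le p<k$, \ $C$ is an alternating cycle in $G_{p+1}$, and
$\pi$ is a certificate for $G_p$ under $w_{\rho(C)}$.}
\end{equation}
The index $p$ never decreases and $\rho(C)$ never increases.

To initialize, insert $e_1,e_2,\dots$ at $\Lambda$. If all insertions succeed, there
is no alternating cycle. Otherwise let the first failure occur at $e_i$. Put
$p:=i-1$, let $C$ be the returned cycle, and let $\pi$ be the certificate for
$G_{i-1}$. Then \eqref{eq:state} holds by \eqref{eq:mono}.

The basic routine, \textsc{Refine}, puts $b:=\rho(C)$ and inserts $e_{p+1}$ at $b$.

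On success it stores the new certificate in $\pi$ and increases $p$ by one. If now
$p=k$, then $C$ is optimal and the whole algorithm halts. Otherwise \textsc{Refine}
returns $-\infty$.

On failure it replaces $C$ by the returned cycle and puts $h:=-w_b(C)>0$ and
$x:=b-h$. Since $C$ has minimum weight, all alternating cycles of $G_{p+1}$ have
ratio at least $x$. Also $\rho(C)\le b-h/n$. While $\rho(C)-x>h/n$, the routine
inserts $e_{p+1}$ at the midpoint of $[x,\rho(C)]$, starting from a copy of $\pi$.
A success moves $x$ to the midpoint, and a failure replaces $C$ by the returned
cycle. After $O(\log n)$ insertions the routine returns $x$, and
\begin{equation}
\label{eq:refine}
    w_x \text{ is conservative on } G_{p+1},
    \qquad \rho(C)-x\le b-\rho(C).
\end{equation}

The value $x$ is useful in one of two ways. If $x\le\lambda^*$, then by
\eqref{eq:refine} the gap $\rho(C)-\lambda^*$ has been at least halved. If
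$x>\lambda^*$, then further insertions at $x$ will eventually fail, and $p$ can jump
to the point of failure. We cannot afford to find out which case holds after every
call. Algorithm~\ref{alg:guess} therefore spends $2^j$ insertions only on the
largest value that survives from $2^j$ calls. The main program runs
$\textsc{Guess}(j)$ for $j=0,1,2,\dots$ until \textsc{Refine} halts.

\begin{algorithm}[t]
\caption{$\textsc{Guess}(j)$}
\label{alg:guess}
\begin{algorithmic}[1]
\IF{$j=0$}
    \RETURN $\textsc{Refine}()$
\ENDIF
\STATE Call $\textsc{Guess}(j-1)$ twice and let $x$ be the larger result
\IF{$x=-\infty$ or $x>\rho(C)$}
    \RETURN $-\infty$
\ENDIF
\STATE $\pi'\Leftarrow\pi$ \COMMENT{valid under $w_x$ by \eqref{eq:mono}}
\FOR{$i=p+1,\dots,\min\{p+2^j,k\}$}
    \STATE Insert $e_i$ at $x$, starting from a copy of $\pi'$
    \IF{the insertion fails with a cycle $D$}
        \STATE $(p,C,\pi)\Leftarrow(i-1,D,\pi')$ \label{ln:jump}
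        \RETURN $-\infty$
    \ENDIF
    \STATE Let $\pi'$ be the new certificate
\ENDFOR
\RETURN $x$
\end{algorithmic}
\end{algorithm}

In line~\ref{ln:jump} the new cycle has ratio below $x$ and the old one has ratio at
least~$x$. So $\rho(C)$ decreases, and \eqref{eq:state} is preserved by
\eqref{eq:mono}. Hence the output is optimal whenever the algorithm halts.

\subsection{Complexity}

Say that a call of \textsc{Refine} is \emph{halving} if the gap $\rho(C)-\lambda^*$
is positive before it and at most half as large after it. The next lemma is a
variant of Goemans' lemma~\cite{Rad}.

\begin{lemma}
\label{lm:halving}
There are $O(m\log m)$ halving calls.
\end{lemma}
\begin{proof}
Let $C_1,\dots,C_q$ be the current cycles at the starts of $q$ successive halving
calls, and let $g_s$ be the gap of $C_s$. Then $0<g_{s+1}\le g_s/2$. Put
\[
    h_s:=\lceil n/\ell(C_s)\rceil\cdot w_{\lambda^*}(C_s).
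\]
Since $w_{\lambda^*}(C_s)=\ell(C_s)g_s$, we have $ng_s\le h_s<2ng_s$. Therefore
$h_{s+2}<h_s/2$, and the subsets of $\{h_1,h_3,h_5,\dots\}$ have distinct sums. Each
sum is the inner product of $w_{\lambda^*}$ with a vector in
$\{0,\dots,qn\}^{EG}$. Thus $2^{q/2}\le(qn+1)^m$. As $n\le2m$, this gives
$q=O(m\log m)$. \qed
\end{proof}

Let $\Phi$ be $2p$ plus the number of halving calls made so far. It never decreases
and is always $O(m\log m)$.

\begin{lemma}
\label{lm:guess}
Suppose that $\textsc{Guess}(j)$ returns a value $\xi$. Then:
\begin{enumerate}
\item[\rm(i)] $\xi=-\infty$ or $w_\xi$ is conservative on $G_{p+2^j}$, where $p$ is
taken at the return;
\item[\rm(ii)] if $\xi\le\lambda^*$, then $\Phi$ grew by at least $2^j$ during the
call.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j$. Let $j=0$. If $\xi=-\infty$, then $p$ has increased.
Otherwise both statements follow from \eqref{eq:refine}.

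Let $j\ge1$. The loop checks (i) directly. For (ii), let $x$ be the larger result of
the two recursive calls. If $x\le\lambda^*$, each of them raised $\Phi$ by at least
$2^{j-1}$. If $x>\lambda^*$ and $\xi=x$, there is nothing to prove.

In the remaining case $x$ is finite and $\xi=-\infty$. Then at the return we have
$\rho(C)<x$, so $w_x$ is not conservative on $G_{p+1}$. Let $p_0$ be the value of
$p$ at the start of the call. By (i) for the recursive call that returned $x$, the
weighting $w_x$ is conservative on $G_{p_0+2^{j-1}}$. Hence $p\ge p_0+2^{j-1}$, and
$\Phi$ grew by at least $2^j$. \qed
\end{proof}

Let $J$ be the least integer such that $2^J$ exceeds both $k$ and the upper bound on
$\Phi$. If $\textsc{Guess}(J)$ returned a value $\xi$, then (i) would give
$\xi\le\lambda^*$, and (ii) would contradict the choice of $J$. So the algorithm
halts during $\textsc{Guess}(J)$ at the latest.

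A call $\textsc{Guess}(j)$ makes $O(2^j(j+\log n))$ insertions, and
$2^J=O(m\log m)$. This gives $O(m\log^2m)$ insertions in all. Therefore (A) is solved
in $O(m(m+n\log n)\log^3m)=\Ot(m^2)$ time.

\section{A Faster Algorithm for Dense Graphs}
\label{sec:dense}

\subsection{Potentials}

Among parallel edges outside $M$ of equal length, keep only a cheapest one. Add a
root $r$ and join it to every node by an edge of zero cost and length. Call the
result $G^+$. A \emph{frame} is a spanning subgraph of $G^+$ that contains $M$ and
all edges at $r$.

Fix a weighting $w$ that vanishes on $M$. For a frame $H$, let $\dist_H(v)$ be the
minimum weight of a matching of $H$ that covers all nodes except $v$. Such a
matching exists, since $r$ can be matched to the mate of $v$. Note that
$\dist_H(r)=0$ if and only if $w$ is conservative on $H-r$.

Given node labels $d$, put $t(e):=d(u)+d(v)+w(e)$ for each edge $e=uv$. For a
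subgraph $\Gamma$ of $G^+$ and a real $\tau$, let $\Gamma_\tau$ be the spanning
subgraph of $\Gamma$ formed by the edges with $t\le\tau$. A node is
\emph{$\tau$-free} if no edge of $M$ in $\Gamma_\tau$ covers it.

\begin{definition}
The labels $d$ form a \emph{potential} for $\Gamma$ if, for every $\tau$, each
component of $\Gamma_\tau$ has at most one $\tau$-free node.
\end{definition}

Descriptions of distances through such components are due to Seb\H{o}~\cite{Seb}
and to Cygan, Gabow and Sankowski~\cite{CGS}. We need the following form, which is
proved in Appendix~\ref{sec:potentials}.

\begin{lemma}
\label{lm:pot}
Let $H$ be a frame.
\begin{enumerate}
\item[\rm(a)] If $d$ is a potential for $H$ and $d(r)=0$, then $d\le\dist_H$.
\item[\rm(b)] Let $\Gamma$ be obtained from $H-r$ by deleting the ends of some edges
of $M$. A potential for $\Gamma$ yields a certificate for $\Gamma$ in $\Ot(|EH|)$
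time.
\item[\rm(c)] If $w$ is conservative on $H-r$, then $\dist_H$ is a potential for
$H$. Given a certificate for $H-r$, one can find in $\Ot(|EH|)$ time both $\dist_H$
and a frame $H'\subseteq H$ with $O(n)$ edges such that $\dist_{H'}=\dist_H$.
\end{enumerate}
\end{lemma}

\subsection{The Sweep}

Weights and labels are now affine functions of the parameter. To work \emph{at
$\lambda^+$} means to compare such functions by their values at $\lambda$ and, in
case of a tie, by their slopes. This is the same as working at $\lambda+\varepsilon$
for all small $\varepsilon>0$. The routines above only add numbers, multiply them by
constants and compare them. So they run at $\lambda^+$ within the same time bounds.

The algorithm keeps a number $\lambda$, labels $d$, and a frame $H$ with $O(n)$
edges, such that
\begin{equation}
\label{eq:sweep}
\parbox{0.85\textwidth}{each $d(v)$ is the weight function of a matching of $H$ that
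covers all nodes except $v$; \ $d(r)$ is identically zero; \ and $d=\dist_{G^+}$ at
the point $\lambda$.}
\end{equation}
In particular $\lambda\le\lambda^*$. Initially $\lambda:=-\Lambda$. We obtain $d$
and $H$ from $n/2$ insertions and Lemma~\ref{lm:pot}(c), applied to $G^+$ at
$\lambda^+$.

We also keep the minimum spanning tree $T$ of $G^+$ with respect to $t$ at
$\lambda^+$, with ties broken by a fixed numbering of the edges. Put $K:=H\cup T$.
This is a frame with $O(n)$ edges. For each $\tau$, the graphs $K_\tau$ and
$G^+_\tau$ have the same components. Hence
\begin{equation}
\label{eq:sparse}
    \text{at $\lambda^+$, $d$ is a potential for $G^+$ if and only if it is a
    potential for $K$.}
\end{equation}

\begin{algorithm}[t]
\caption{\textsc{Sweep}}
\label{alg:sweep}
\begin{algorithmic}[1]
\STATE Initialize $\lambda$, $d$, $H$ and $T$
\LOOP
    \STATE $K\Leftarrow H\cup T$
    \IF{$d$ is a potential for $K$ at $\lambda^+$}
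        \STATE Find the least $\nu>\lambda$ such that, at $\nu^+$, either $T$ is not
        the minimum spanning tree or $d$ is not a potential for $K$ \label{ln:next}
        \STATE If there is no such $\nu$, halt: $G$ has no alternating cycle
        \STATE $\lambda\Leftarrow\nu$
    \ELSE
        \STATE Call \textsc{Recover}; if it finds a cycle, output the cycle and halt
    \ENDIF
    \STATE Update $T$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

The main loop is Algorithm~\ref{alg:sweep}. Consider an iteration that advances
$\lambda$ to $\nu$. By \eqref{eq:sparse} and Lemma~\ref{lm:pot}(a), we have
$d\le\dist_{G^+}$ on $[\lambda,\nu)$, and by continuity also at $\nu$. The reverse
inequality holds because the labels are weights of matchings. So \eqref{eq:sweep} is
preserved. If there is no $\nu$, the weights are conservative for arbitrarily large
parameters, and $G$ has no alternating cycle.

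The routine \textsc{Recover} works at $\lambda^+$ and only inside $K$. First it
marks some edges of $M$, going through the values $\tau$ of $t$ in increasing
order. As long as some component of $K_\tau$ has two $\tau$-free nodes that differ
from $r$ and are not covered by marked edges, it marks the edges of $M$ at these two
nodes. These one or two edges form a \emph{group}. The marking takes $\Ot(n)$ time,
by merging components as in Kruskal's algorithm.

Let $\Gamma$ be $K-r$ without the ends of the marked edges. Each component of
$\Gamma_\tau$ lies in a component of $K_\tau$, so $d$ is a potential for $\Gamma$.
The routine gets a certificate for $\Gamma$ from Lemma~\ref{lm:pot}(b) and inserts
the marked edges one at a time. If an insertion fails, it returns the cycle found.
Otherwise it has a certificate for $K-r$. It then applies Lemma~\ref{lm:pot}(c) to
$K$, and replaces $d$ by $\dist_K$ and $H$ by the resulting frame.

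\begin{lemma}
\label{lm:recover}
If \textsc{Recover} returns a cycle, then this cycle is optimal and the call takes
$\Ot(n^2)$ time. Otherwise \eqref{eq:sweep} is preserved and, for some $s\ge1$, the
slopes of $s$ labels decrease, the other labels stay the same, and the call takes
$\Ot(sn)$ time.
\end{lemma}
\begin{proof}
Let $g$ be the number of groups. The call takes $\Ot((g+1)n)$ time, and $g\le n$. A
returned cycle is negative at $\lambda^+$, so its ratio is at most
$\lambda\le\lambda^*$. Hence it is optimal.

Suppose that no cycle is returned, and let $d'$ be the new labels. They are weight
functions of matchings of the new frame, and $d'(r)$ is zero. Since $H\subseteq K$,
we have $d'\le d$ at $\lambda^+$. At the point $\lambda$ we have
$d'\ge\dist_{G^+}=d$. So the values at $\lambda$ are unchanged, \eqref{eq:sweep}
holds, and every changed label has a smaller slope.

By Lemma~\ref{lm:pot}(c), $d'$ is a potential for $K$. As $d$ is not, $s\ge1$. Now
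consider a group that was formed for two nodes at level $\tau$. No value of $t$ has
increased, so these nodes still share a component of $K_\tau$. One of them is
therefore no longer $\tau$-free. Thus $t$ decreased on an edge of the group, and an
end of this edge changed its label. Distinct groups have no common nodes, so
$s\ge g$. \qed
\end{proof}

\subsection{Complexity}

Initialization takes $\Ot(n^3)$ time. The slope of a label is an integer in
$[-n,0]$, so each label changes at most $n$ times. By Lemma~\ref{lm:recover} there
are $O(n^2)$ calls of \textsc{Recover}, and together they take $\Ot(n^3)$ time. The
remaining work is covered by the next lemma, which is proved in
Appendix~\ref{sec:events}.

\begin{lemma}
\label{lm:events}
The tree $T$ changes $O(n^2)$ times. Maintaining $T$ and executing
line~\ref{ln:next} take $\Ot(n^3)$ time in total, plus $\Ot(n)$ time per iteration.
\end{lemma}

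An iteration that advances $\lambda$ either changes $T$ or is followed by a call of
\textsc{Recover}. So there are $O(n^2)$ iterations, and each of them tests the
potential property in $\Ot(n)$ time. After the removal of parallel edges, (A) is
thus solved in $\Ot(n^3)$ time. Together with Sections \ref{sec:prelim}
and~\ref{sec:sparse}, this proves Theorem~\ref{th:main}.

\newpage
\appendix
\noindent{\bf\Large Appendix}

\section{Repairing a Certificate}
\label{sec:repair}

In this section $w$ need not vanish on $M$. We first show how to take one node out
of all blossoms while controlling its dual variable.

\begin{lemma}
\label{lm:isolate}
Let $a\in V\Gamma$, and suppose that some certificate $\pi^\circ$ has
$y^\circ(a)\ge0$. Then two searches turn any structured certificate into a
structured certificate in which $y(a)=0$ and no member of $\calL$ contains $a$.
\end{lemma}
\begin{proof}
To \emph{search through} a node $v$, attach a new exposed node to $v$ by one tight
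edge, run a search, and delete the new node afterwards. No augmentation is possible,
so the result is again a structured certificate. The new node has degree one and
never enters a nontrivial blossom. An inner blossom can only be shrunk together with
its parent in the tree. Hence the maximal blossom containing $v$ is inner throughout
the search. When it is expanded, its child containing $v$ takes its place.

First search through $a$, with total adjustment $\sum_{A\ni a}z(A)+|y(a)|+1$. The
blossoms containing $a$ are expanded one after another, and then $y(a)$ decreases.
At the end no member of $\calL$ contains $a$, and $y(a)<0$.

Next search through the mate of $a$. Now $a$ is an outer trivial blossom whose
parent stays inner, so $y(a)$ increases. Stop as soon as $y(a)=0$. It remains to
show that $a$ is not shrunk earlier.

Suppose that it is. The new blossom has base $a$. Lift its cycle to $\Gamma$ in the
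usual way, crossing each child along an even alternating path that ends at the base
of that child. This gives an odd cycle $Q$ of tight edges. It alternates at all
nodes except $a$, where both edges are outside $M$. For each blossom $A$ present
before the shrinking, $Q\cap\delta(A)$ is either empty or consists of one edge in
$M$ and one edge outside $M$. Therefore
\[
    w(Q\setminus M)-w(Q\cap M)=\mu(Q\setminus M)-\mu(Q\cap M)=2y(a)<0 .
\]
Now use $\pi^\circ$. For each of its sets $A$, the cycle $Q$ has an even number of
edges in $\delta(A)$, and at most one of them is in $M$. So at least as many are
outside $M$ as in $M$. Since the edges of $M$ are tight,
\[
    w(Q\setminus M)-w(Q\cap M)\ge\mu^\circ(Q\setminus M)-\mu^\circ(Q\cap M)
    \ge2y^\circ(a)\ge0 .
\]
This is a contradiction. \qed
\end{proof}

\noindent{\bf Proof of Lemma~\ref{lm:repair}.}
Here let $n:=|V\Gamma|$ and $m:=|E\Gamma|$. Replace each set of $\calL$ with more
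than $n/2$ nodes by its complement, which is odd and has the same cut. Merge equal
sets by adding their values, and add the values of singletons to $y$. Any two of the
resulting sets are nested, are disjoint, or cover $V\Gamma$. In the last case they
are also disjoint, because of their sizes. So the family is laminar and we still
have a certificate.

Process the maximal sets $A$ of this family one by one. Let $\Gamma_A$ be obtained
by contracting $V\Gamma\setminus A$ to a node $a$. An edge $uv$ with $u\in A$ and
$v\notin A$ gets the weight $w(uv)-Y(v)$, where $Y$ refers to the current dual. The
matching $M$ induces a perfect matching of $\Gamma_A$. It has a certificate that
consists of $y$ on $A$, the sets strictly inside $A$, and $y(a):=z(A)\ge0$. From
each class of parallel edges keep only a lightest one, preferring the edge of $M$.
(An edge of $M$ is tight, so it is lightest in its class.)

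Make this certificate structured by a recursive call, and apply
Lemma~\ref{lm:isolate} to the node $a$. In $\Gamma$, discard $A$ and its subsets, and
substitute the new blossoms and the new values of $y$ on $A$.

The new blossoms avoid $a$, so they are blossoms of $\Gamma$. Since $y(a)=0$, each
edge with an end in $A$ has the same slack in $\Gamma$ as in $\Gamma_A$. The slacks
of the other edges do not change. Thus we again have a certificate, and the blossoms
built for earlier maximal sets remain blossoms. When all maximal sets have been
processed, the certificate is structured.

It remains to bound the time. A call on $s$ nodes makes calls on at most $s/2+1$
nodes, and makes none if $s\le4$. So the depth of the recursion is $O(\log n)$. Each
recursive call uses up its own member of the original family, so at most $n$
contracted nodes are ever created. The instances on one level have disjoint node
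sets, and hence at most $2n$ nodes together. The graph $\Gamma_A$ consists of the
edges inside $A$ and at most $|A|$ edges at $a$. So the number of edges grows by at
most $2n$ per level, and each level has $O(m+n\log n)$ edges.

Each instance is searched twice. The rest of its work is linear if $\calL$ is stored
as a tree and $Y$ is updated on $A$ after $A$ is processed. By
Claim~\ref{cl:search}, each level takes $O(m+n\log n)$ time. \qed

\section{Properties of Potentials}
\label{sec:potentials}

\noindent{\bf Proof of Lemma~\ref{lm:pot}.}
(a) Let $N$ be a matching of $H$ that covers all nodes except $v$. For each $\tau$,
the edges of $M$ in $H_\tau$ form a maximum matching of $H_\tau$, since they miss at
most one node of each component. So $N$ has no more edges with $t\le\tau$ than $M$
has. As $|N|=|M|$, it follows that $t(N)\ge t(M)$. This reads
\[
    w(N)+d(VH)-d(v)\ge d(VH)-d(r),
\]
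so $w(N)\ge d(v)$.

\medskip
(b) Assume that $\Gamma$ is nonempty, and let $\tau_1<\dots<\tau_s$ be the values of
$t$ on its edges. Put $y(v):=\tau_1/2-d(v)$. For each $i<s$ and each component $A$
of $\Gamma_{\tau_i}$, add $(\tau_{i+1}-\tau_i)/2$ to $z(A)$. For the moment we allow
even sets and singletons. The sets form a laminar family, and Kruskal's algorithm
finds them together with their values.

Let $e=uv$ be an edge whose ends first become connected at level $\tau_j$. Then
$\tau_j\le t(e)$, and
\[
    \mu(e)=\tau_j-d(u)-d(v)\le w(e).
\]
If $e\in M$, equality holds. Otherwise $u$ and $v$ would be two $\tau_j$-free nodes
of one component.

An edge of $M$ that leaves a component of $\Gamma_{\tau_i}$ has a $\tau_i$-free end
there. So $|M\cap\delta(A)|\le1$ for each of our sets $A$. By parity, this number is
one for odd sets and zero for even sets. Drop the even sets, which keeps the dual
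feasible and $M$ tight, and add the values of singletons to $y$. The result is a
certificate.

\medskip
(c) Make a certificate for $H-r$ structured by Lemma~\ref{lm:repair}. Add $r$ with a
small enough $y$-value, and run a search from $r$ until no further event is
possible. Then no edge joins an outer blossom to a blossom outside the tree or to
another outer blossom. The root is outer and adjacent to all nodes. So all blossoms
are in the tree, and only the one containing $r$ is outer. An inner blossom would
have another outer blossom as its child in the tree. Hence $VH$ is a single blossom.

Put $S:=y(VH)+z(\calL)$. A matching $N$ that covers all nodes except $v$ meets
$\delta(A)$ for each $A\in\calL$ with $v\notin A$. Hence
$w(N)\ge\mu(N)\ge S-Y(v)$. Equality holds for the matching obtained by moving the
base of $VH$ to $v$, which uses only edges of the blossom cycles. Therefore
$\dist_H(v)=S-Y(v)$. These cycles have $O(n)$ edges in total. Together with $M$ and
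the edges at $r$, they form the required frame $H'$.

Finally, let $d:=\dist_H$. Define the \emph{level} of $B\in\calL$ as
$2S-2\sum_{A\supseteq B}z(A)$. It does not decrease when $B$ grows. If $B$ is the
smallest blossom that contains both ends of an edge $e$, then $t(e)$ equals the
level of $B$ plus the slack $w(e)-\mu(e)$. So every edge of $H_\tau$ lies inside a
blossom of level at most $\tau$. By laminarity, each component of $H_\tau$ is a
single node or lies inside one such blossom. The edges of $M$ inside that blossom
are tight, so they belong to $H_\tau$, and they cover all its nodes but one. Thus
$d$ is a potential. \qed

\section{Finding the Next Event}
\label{sec:events}

We use a simple case of Megiddo's parametric search~\cite{Meg}.

\begin{lemma}
\label{lm:param}
Consider $s$ affine functions and a property $P(\nu)$, $\nu\ge\lambda$, that depends
only on the outcomes of comparisons between them at $\nu^+$. Suppose that
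$P(\lambda)$ is true, that $P$ stays false once it becomes false, and that $P$ can be
tested in $\Ot(s)$ time. Then the least $\nu$ at which $P$ is false, or $\infty$ if
there is none, can be found in $\Ot(s)$ time.
\end{lemma}
\begin{proof}
Keep an interval $(\alpha,\beta)$, initially $(\lambda,\infty)$, such that
$P(\alpha)$ is true and either $P(\beta)$ is false or $\beta=\infty$. Sort the
functions by a network of depth $O(\log^2s)$~\cite{Bat}. In each layer, compute the
crossing points of the compared pairs. By binary search with $P$, shrink the
interval until it contains none of them. All comparisons of the layer then have
fixed outcomes on the interval. At the end the order of the functions is constant on
$(\alpha,\beta)$, so the answer is $\beta$. \qed
\end{proof}

\noindent{\bf Proof of Lemma~\ref{lm:events}.}
First consider the property ``$d$ is a potential for $K$ at $\nu^+$'', with $d$ and
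$K$ fixed. By \eqref{eq:sweep} and Lemma~\ref{lm:pot}(a),(c), it holds if and only
if $d=\dist_K$ at $\nu^+$. Each function $d(v)-\dist_K(v)$ is convex and
nonnegative, and it vanishes at $\lambda$. So the property stays false once it
fails. By Lemma~\ref{lm:param}, its first failure is found in $\Ot(n)$ time per
iteration.

The tree $T$ is maintained by sparsification \cite{EGIN,FSE}. Pad the node set with
isolated nodes to make its size a power of two, and number the nodes. For
$s=1,2,4,\dots$, split the nodes into consecutive blocks of size $s$. A \emph{cell}
of size $s$ is an unordered pair $\{I,J\}$ of such blocks, possibly with $I=J$. Its
edges are those with one end in $I$ and the other in $J$. For $s>1$ they are
partitioned among at most four \emph{subcells} of size $s/2$.

Each cell stores the minimum spanning forest $F$ of its edges with respect to $t$ at
$\lambda^+$. The top cell stores $T$. The \emph{candidates} of a cell are the edges
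in the forests of its subcells, or all its edges if $s=1$. There are $O(s)$
candidates, and $F$ is also their minimum spanning forest.

The cell further stores its \emph{expiry}: the least $\nu>\lambda$ such that $F$ is
not the minimum spanning forest of the candidates at $\nu^+$. Minimality of $F$ is a
conjunction of comparisons, each of which changes its outcome at most once. So
Lemma~\ref{lm:param} applies, and a cell is rebuilt in $\Ot(s)$ time. The expiries
are kept in a priority queue.

There are two kinds of events: \textsc{Recover} changes some labels, or the
parameter reaches the earliest expiry. At each event we rebuild, in order of
increasing size, every cell that has expired, has a node with a changed label, or
has a subcell whose forest changed. In line~\ref{ln:next} we process the expiries in
increasing order. We stop when $T$ changes, or when all expiries up to and including
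the first failure of the potential property have been processed.

To count the rebuilds, fix a cell of size $s$. Let $\sigma$ be the sum of the slopes
of $t$ over its forest. It is an integer between $-2s(2n+1)$ and $0$. It is also the
least slope sum among the spanning forests that have minimum weight at the
point~$\lambda$.

A change of labels keeps all values at $\lambda$ and raises no slope, so it does not
increase $\sigma$. At most $2sn$ events of this kind involve a node of the cell.

Now suppose that the forest changes from $F$ to $F'$ at an event of the second kind,
at a point $\nu$. Both forests have minimum weight at $\nu$, so $\sigma$ does not
increase. If $\sigma$ stayed the same, then $F$ and $F'$ would have identical weight
functions. Breaking ties by edge numbers amounts to preferring the forest with the
smaller sum of $2^i$ over its edge numbers $i$. This rule would make the same choice
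between $F$ and $F'$ on both sides of $\nu$, a contradiction. So $\sigma$ strictly
decreases.

Thus the forest of the cell changes $O(sn)$ times. In particular, $T$ changes
$O(n^2)$ times. When a cell expires, its forest does change. So every rebuild is
charged to a label change in the cell, or to a change of the forest of the cell or
of a subcell. This gives $O(sn)$ rebuilds, and hence $\Ot(s^2n)$ time per cell.
There are $O(n^2/s^2)$ cells of size $s$ and $O(\log n)$ sizes, so the total time is
$\Ot(n^3)$. \qed

\end{document}
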